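\documentclass[11pt, a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb}

\newcommand\OO{\mathcal{O}}
\newcommand\QQ{\mathbb{Q}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\PP{\mathbb{P}}
\newcommand\RR{\mathbb{R}}
\newcommand\CC{\mathbb{C}}
\newcommand\cX{\mathcal{X}}
\newcommand\cZ{\mathcal{Z}}
\newcommand\cC{\mathcal{C}}
\newcommand\Ceff{{\Lambda_\mathrm{eff}}}
\newcommand\Cdual{{\Lambda_\mathrm{eff}^\vee}}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\vol}{Vol}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[The constant $\alpha$ in arbitrary dimension]
{On the constant $\alpha$ in Manin's conjecture for varieties of arbitrary dimension}
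\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
  For weak Fano varieties of any dimension over any field of characteristic
  zero, we describe the facets of the dual of the effective cone and obtain a
  recursion for Peyre's constant $\alpha$. It also determines $\alpha$ for
  every nef and big polarization of a smooth rationally connected variety.
  Furthermore, we attach a finite Weyl group $W$ to each such polarized
  variety and prove that $\#W\cdot\alpha$ is constant in families.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $k$ be a field of characteristic $0$. Unless stated otherwise, varieties
are normal, projective and geometrically integral. A \emph{weak Fano variety}
is a $\QQ$-factorial variety $X$ of dimension $n\ge1$ with terminal
singularities such that $-K_X$ is nef and big. Its anticanonical model
$\bar X$ is a Fano variety with canonical singularities, and every such Fano
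variety arises in this way. The prime divisors contracted by $X\to\bar X$ are
called \emph{crepant}. For $n=2$, we obtain the generalized Del Pezzo surfaces
and their $(-2)$-curves.

More generally, a \emph{polarized variety} $(X,L)$ consists of a
$\QQ$-factorial terminal variety $X$ and a nef and big $\QQ$-divisor $L$, where
we require that $H^1(X,\OO_X)=H^2(X,\OO_X)=0$ and that $K_X$ is not
pseudoeffective. These conditions on $X$ hold for all weak Fano varieties and
all smooth rationally connected varieties.

The class group $\Cl(X)$ is finitely generated, of rank $\rho(X)$. Let
$\Ceff(X)\subset\Cl(X)_\RR$ be the closed cone generated by the effective
divisors, and let $\Cdual(X)\subset\Hom(\Cl(X),\RR)$ be its dual. We put
\begin{align*}
  a=a(X,L)&:=\min\{t\in\RR\mid K_X+tL\in\Ceff(X)\},\\
  C(X,L)&:=\{x\in\Cdual(X)\mid (K_X+aL)\cdot x=0\},
\end{align*}
and $b=b(X,L):=\dim C(X,L)$.

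Over a number field, Manin's conjecture \cite{BM} predicts that the number of
rational points of $L$-height at most $B$ outside an exceptional set grows like
$cB^a(\log B)^{b-1}$. The constant $c$ was interpreted by Peyre \cite{Pe} for
$L=-K_X$ and by Batyrev and Tschinkel \cite{BT} for other $L$. Up to
normalization, the contribution of the effective cone is the following number.

\begin{definition}\label{def:alpha}
  We put
  \[\alpha(X,L):=\vol\{x\in C(X,L)\mid -K_X\cdot x=1\}
  =\frac1{(b-1)!}\int_{C(X,L)}e^{K_X\cdot x}\,\mathrm dx.\]
  Here $\mathrm dx$ is the measure on the span of $C(X,L)$ for which the
  intersection with $\Hom(\Cl(X),\ZZ)$ has covolume $1$. (The span is rational
  by Theorem~\ref{thm:cone}.) Whenever $-K_X$ is big, $\alpha(X)$ is defined in
  the same way, using the cone $\Cdual(X)$.
\end{definition}

Thus $\alpha(X)=\alpha(X,-K_X)$ for weak Fano varieties.

For the blow-up $S_r$ of $\PP^2$ in $3\le r\le8$ rational points in general
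position, Derenthal \cite{De} showed that each of the $N_r$ facets of
$\Cdual(S_r)$ is a copy of $\Cdual(S_{r-1})$, and he deduced that
\begin{equation}\label{eq:derenthal}
  \alpha(S_r)=\frac{N_r\cdot\alpha(S_{r-1})}{r\cdot(9-r)}.
\end{equation}
Derenthal, Joyce and Teitler \cite{DJT} extended the recursion to split
generalized Del Pezzo surfaces $S$. In degree $9-r\le7$, they also proved
\begin{equation}\label{eq:djt}
  \alpha(S)=\alpha(S_r)/\#W,
\end{equation}
where $W$ is the Weyl group of the $(-2)$-curves, as well as a non-split
analogue. Bauer and Schmitz \cite{BS} gave a recursion for all smooth complex
surfaces with big anticanonical class. The remaining non-split Del Pezzo
surfaces were treated by computer in \cite{DEJ}. All these results concern
anticanonically polarized surfaces.

\begin{question}
  Do \eqref{eq:derenthal} and \eqref{eq:djt} extend to all dimensions and all
  polarizations?
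\end{question}

We show that both do. The recursion rests on the fact that the class of weak
Fano varieties is closed under passing to the relevant facets, provided that we
allow the ground field to change.

\begin{theorem}\label{thm:cone}
  \textup{(a)} For every polarized variety $(X,L)$, there is a weak Fano
  variety $Y$ over a finitely generated extension of $k$, with an isomorphism
  $C(X,L)\cong\Cdual(Y)$ respecting the lattices and the anticanonical degrees.
  In particular, $b(X,L)=\rho(Y)$ and $\alpha(X,L)=\alpha(Y)$.

  \textup{(b)} Let $X$ be a weak Fano variety with $\rho(X)\ge2$, and let $R$
  be an extremal ray of $\Ceff(X)$ that is not spanned by a crepant divisor.
  Then the facet $\Cdual(X)\cap R^\perp$ is isomorphic, in the same sense, to
  $\Cdual(X_R)$ for a weak Fano variety $X_R$ with $\rho(X_R)=\rho(X)-1$. If
  $X$ has no crepant divisors, then neither has $X_R$.
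\end{theorem}

The variety $Y$ constructed in the proof is unique up to isomorphism in
codimension $1$. We call it the \emph{Fano model} of $(X,L)$. Its construction
follows the computation of $b(X,L)$ by the minimal model program in \cite{LTT}.
Up to isomorphism in codimension $1$, the variety $X_R$ is obtained by
contracting a rigid divisor spanning $R$, or it is the generic fibre of the
fibration defined by $R$.

\begin{theorem}\label{thm:main}
  Let $X$ be a weak Fano variety of dimension $n$ over any field of
  characteristic $0$. If $\rho(X)\ge2$, then
  \[\alpha(X)=\sum_R\frac{(-K_X)^{n-1}\cdot D_R}
  {(\rho(X)-1)\cdot(-K_X)^n}\cdot\alpha(X_R),\]
  where $R$ runs through the rays in Theorem~\ref{thm:cone}\textup{(b)} and
  $D_R$ is the primitive generator of $R$ in $\Cl(X)/\mathrm{torsion}$. If
  $\rho(X)=1$, then $\alpha(X)=1/i$, where $-K_X$ is $i$ times the positive
  generator of $\Cl(X)/\mathrm{torsion}$.
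\end{theorem}

For $X=S_r$, this is \eqref{eq:derenthal}. When a Weyl group permutes the
facets transitively, the recursion can be solved. Let $p,q\ge2$ with
$(p,q)\ne(2,2)$, and let $X_{p,q,s}$ be the blow-up of $(\PP^{q-1}_\CC)^{p-1}$
in $q+s$ general points. For $s\ge1$, this is a Mori dream space exactly when
$1/p+1/q+1/s>1$, i.e., when the tree $T_{p,q,s}$ with three legs of lengths
$p,q,s$ is a Dynkin diagram \cite{Mu,CT}.

\begin{theorem}\label{thm:blowup}
  Let $s\ge1$ and $1/p+1/q+1/s>1$. With $d_j:=pq-j(pq-p-q)$, we have
  \[\alpha(X_{p,q,s})=\frac{\#W(T_{p,q,s})}
  {(p+q+s-2)!\cdot p!\,q!\cdot p^{q-1}q^{p-1}\cdot d_1\cdots d_s}.\]
\end{theorem}

Table~\ref{tab:blowup} lists some values for $p=2$.

\begin{table}[ht]
  \centering
  \[\renewcommand\arraystretch{1.3}
  \begin{array}{|c|c||c|c|c|}
    \hline
    n & r & \text{type} & \text{facets} & \alpha\\
    \hline\hline
    \ge2 & n+2 & \mathbf A_{n+2} & \binom{n+3}2 & 1/(2^{n+1}(n+1)(n+1)!)\\
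    \ge2 & n+3 & \mathbf D_{n+3} & 2^{n+2} & 1/(2(n+1)(n+3)(n+1)!)\\
    3 & 7 & \mathbf E_7 & 126 & 1/128\\
    4 & 8 & \mathbf E_8 & 2160 & 9/280\\
    \hline
  \end{array}\]
  \caption{Blow-ups of $\PP^n$ in $r$ points}
  \label{tab:blowup}
\end{table}

We turn to \eqref{eq:djt}. The obvious candidate for $W$ is the Weyl group of
the Du Val singularities of $\bar X$ in codimension $2$. With this group, the
formula is false already for smooth threefolds (Remark~\ref{rem:example}). We
use the following group instead.

A \emph{model} of a weak Fano variety $X$ is a weak Fano variety $X'$ together
with an isomorphism in codimension $1$ to $X$. We identify $\Cl(X')$ with
$\Cl(X)$.

\begin{definition}\label{def:weyl}
  Let $f:X'\to Z$ be an extremal divisorial contraction over $\bar X$ of a model
  of $X$. Let $E$ be its exceptional divisor, and let $\ell$ be the class on the
  contracted ray with $E\cdot\ell=-2$. We call the pair $(E,\ell)$ a
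  \emph{wall} of $X$. It is \emph{conic} if $f$ can be chosen with
  $\dim f(E)=n-2$. It is \emph{reflective} if it is conic and every other wall
  $(E',\ell')$ satisfies
  \begin{equation}\label{eq:reflective}
    E\cdot\ell'\le0\quad\Longrightarrow\quad E'\cdot\ell=0.
  \end{equation}
  The group $W(X)$ is generated by the reflections
  $D\mapsto D+(D\cdot\ell)E$ of $\Cl(X)_\RR$ in the reflective walls. For a
  polarized variety with Fano model $Y$, we put $W(X,L):=W(Y)$.
\end{definition}

This is a finite Weyl group (Lemma~\ref{lem:finite}). It is determined by $X$
alone, without any knowledge of its deformations.

\begin{theorem}\label{thm:family}
  Let $\cX\to T$ be a flat projective morphism to a connected scheme of finite
  type over $\CC$, and let $L$ be a line bundle on $\cX$ such that
  $(X_\tau,L_\tau)$ is a polarized variety for all $\tau\in T(\CC)$. Then
  $a(X_\tau,L_\tau)$, $b(X_\tau,L_\tau)$ and
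  \[\#W(X_\tau,L_\tau)\cdot\alpha(X_\tau,L_\tau)\]
  are independent of $\tau$. The group $W(X_\tau,L_\tau)$ is trivial if
  $L_\tau$ is ample.

  Similarly, $\#W(X_\tau)\cdot\alpha(X_\tau)$ is constant in every flat
  projective family of weak Fano varieties over $T$. In particular, if $X$ and
  $X'$ are two fibres and $-K_{X'}$ is ample, then
  \[\alpha(X)=\alpha(X')/\#W(X).\]
\end{theorem}

For the behaviour of $a$ and $b$ in families, see \cite{LT,Se}. For families of
$\QQ$-factorial terminal varieties with $-K$ ample, the constancy of the
effective cone and of the class group can be found in \cite{dFH,To}, and
\cite{dFH} points out that the cones may jump if $-K$ is only nef and big. We
use the method of \cite{dFH} for restricting a minimal model program to a
fibre. The idea that a flop of the total space acts on a fibre as a reflection
goes back to Burns and Rapoport \cite{BR}. It was used for symplectic varieties
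by Markman \cite{Ma} and Namikawa \cite{Na}, and by Lutz \cite{Lu1,Lu2} to
compare the cones of a smooth threefold with those of a very general
deformation. Our varieties may be singular and their deformations may be
obstructed, so we have no distinguished general deformation to compare with.
Condition \eqref{eq:reflective} is what allows us to do without one.

Theorems~\ref{thm:cone}, \ref{thm:main} and \ref{thm:blowup} are proved in
Section~\ref{sec:fano}. Section~\ref{sec:crepant} treats the group $W(X)$.
Theorem~\ref{thm:family} is proved in Section~\ref{sec:families}, where
Remark~\ref{rem:nonsplit} explains how to apply it over number fields.

\section{Weak Fano varieties}\label{sec:fano}

We use the following results on the minimal model program (MMP) from
\cite{BCHM,HK}. For non-closed ground fields and local base schemes, see
\cite{LM}.
\begin{enumerate}
\item[(M1)] Let $(X,\Delta)$ be a $\QQ$-factorial klt pair that is projective
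  over a base, with $\Delta$ relatively big. Then some relative
  $(K_X+\Delta)$-MMP terminates. It ends with $K_X+\Delta$ relatively semiample
  if $K_X+\Delta$ is pseudoeffective on the generic fibre, and with a Mori fibre
  space otherwise. If $X$ is terminal, every nef and big $\QQ$-divisor is
  $\QQ$-linearly equivalent to such a $\Delta$. The number $a(X,L)>0$ is
  rational.
\item[(M2)] If $X$ is $\QQ$-factorial and terminal and $-K_X$ is relatively nef
  and big, then $X$ is a relative Mori dream space. Thus it has finitely many
  small $\QQ$-factorial modifications, their nef cones are generated by
  finitely many semiample classes, the effective cone is generated by finitely
  many prime divisors, and there is a terminating $D$-MMP for every divisor $D$.
\item[(M3)] A variety with canonical singularities has a projective crepant
  $\QQ$-factorial terminalization. Any two are connected by flops.
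\end{enumerate}
The models of a weak Fano variety $X$ are the terminalizations of $\bar X$ in
(M3).

A birational contraction $\phi:X\dashrightarrow X'$ of $\QQ$-factorial varieties
is \emph{$D$-negative} if, on a common resolution $\mu:V\to X$, $\nu:V\to X'$,
we have $\mu^*D=\nu^*\phi_*D+G$, where $G$ is effective and contains the strict
transform of each divisor contracted by $\phi$. Any sequence of steps of a
$D$-MMP has this property.

\begin{lemma}\label{lem:model_exists}
  Let $(X,L)$ be a polarized variety. There are a rational number $t>a$, a
  $(K_X+tL)$-negative birational contraction $\phi:X\dashrightarrow X'$, and a
  surjective morphism $g:X'\to Z$ with geometrically connected fibres, such that
  $L':=\phi_*L$ is nef over $Z$ and $K_{X'}+aL'\sim_\QQ g^*A$ with $A$ ample.
\end{lemma}

\begin{proof}
  A $(K_X+aL)$-MMP makes $K_X+aL$ semiample, which defines $Z$. For $t>a$ close
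  to $a$, its finitely many steps are also steps of a $(K_X+tL)$-MMP. We
  continue with a $(K_X+tL)$-MMP over $Z$. Over $Z$, this divisor is
  equivalent to the big divisor $(t-a)L$, so the transform of $L$ becomes nef
  over $Z$.
\end{proof}

\begin{lemma}\label{lem:model}
  For any data as in Lemma~\ref{lem:model_exists}, with $Z$ not necessarily
  normal, the generic fibre $Y$ of $g$ has the properties in
  Theorem~\ref{thm:cone}\textup{(a)}. Up to isomorphism in codimension $1$, it
  depends only on $(X,L)$. If $L$ lies in the interior of the cone of movable
  divisors, then $Y$ has no crepant divisors.
\end{lemma}

\begin{proof}
  Write $\mu^*(K_X+tL)=\nu^*(K_{X'}+tL')+G$. As $L$ is nef, the negativity lemma
  \cite[Lemma~3.39]{KM} gives $\nu^*L'=\mu^*L+N$ with $N\ge0$. Both $G$ and $N$
  are $\nu$-exceptional, and
  \begin{align}
    K_V-\nu^*K_{X'}&=(K_V-\mu^*K_X)+G+tN,\label{eq:terminal}\\
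    \mu^*(K_X+aL)&\sim_\QQ\nu^*g^*A+G+(t-a)N.\label{eq:adjoint}
  \end{align}
  A $\nu$-exceptional prime divisor is either $\mu$-exceptional or a component
  of $G$, so \eqref{eq:terminal} shows that $X'$ is terminal. Since $K_X+aL$ is
  not big, \eqref{eq:adjoint} gives $\dim Y>0$. Finally,
  $-K_Y\sim_\QQ aL'|_Y$ is nef and big. Hence $Y$ is a weak Fano variety over
  $k(Z)$.

  The natural map $\Cl(X)\to\Cl(Y)$ is surjective, sends $K_X$ to $K_Y$, and maps
  the effective classes onto the effective classes. Its kernel is generated by
  the prime divisors $F$ that are contracted by $\phi$ or do not dominate $Z$.
  By \eqref{eq:adjoint}, each such $F$ is a component of an effective divisor
  that is $\QQ$-linearly equivalent to $K_X+aL$. Therefore, $F$ vanishes on
  $C(X,L)$. Conversely, $K_X+aL$ maps to $0$ in $\Cl(Y)_\RR$. So the dual map
  identifies $\Cdual(Y)$ with $C(X,L)$, and it identifies the lattices by
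  surjectivity.

  The field $k(Z)$ is generated by the ratios of sections of multiples of
  $K_X+aL$. The prime divisors of $Y$ are those prime divisors of $X$ that do
  not vanish identically on $C(X,L)$. This proves uniqueness.

  Suppose that $L$ is in the interior of the movable cone and that $E$ is a
  crepant divisor of $Y$. For small $\epsilon>0$, the class $aL+\epsilon E$ is
  movable on $X$, so its image $-K_Y+\epsilon E$ is movable on $Y$. This is
  absurd, because $E$ is a fixed component of all its multiples.
\end{proof}

\begin{lemma}\label{lem:nef}
  Let $D$ be a prime divisor on a weak Fano variety $X$ that is not crepant. On
  some model of $X$, the class $-K_X+\epsilon D$ is nef and big for all small
  $\epsilon>0$. If $X$ has no crepant divisors, this holds for every divisor $D$.
\end{lemma}

\begin{proof}
  A $D$-MMP over $\bar X$ can only contract crepant divisors. If $D$ is prime, it
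  cannot contract a divisor other than $D$. In both cases, it consists of flops
  and ends with a model on which $D$ is nef over $\bar X$. The cone of curves of
  this model is polyhedral, so the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cone}]
  Part (a) follows from Lemmas~\ref{lem:model_exists} and \ref{lem:model}.

  For (b), let $D$ be a prime divisor spanning $R$. By Lemma~\ref{lem:nef}, we
  may assume that $L:=-K_X+\epsilon D$ is nef and big. The class
  $K_X+L=\epsilon D$ lies on the boundary of $\Ceff(X)$, so $a(X,L)=1$ and
  $C(X,L)=\Cdual(X)\cap R^\perp$. We let $X_R$ be the Fano model of $(X,L)$. If
  $X$ has no crepant divisors, then $-K_X$ is in the interior of the movable
  cone by Lemma~\ref{lem:nef}. The same holds for $L$ if $\epsilon$ is small,
  and the last part of Lemma~\ref{lem:model} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
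  The case $\rho:=\rho(X)=1$ is immediate. For $\rho\ge2$, we use the
  decomposition into pyramids from \cite{De}.

  Choose $Q\in\Cdual(X)$ with $-K_X\cdot Q=1$. For each extremal ray $R$ of
  $\Ceff(X)$, let $F_R$ be the corresponding facet of $\Cdual(X)$, and let
  $\alpha_R$ be its volume in the sense of Definition~\ref{def:alpha}. The cones
  $\RR_{\ge0}Q+F_R$ cover $\Cdual(X)$ and have disjoint interiors. As $D_R$ is
  primitive, the substitution $x=uQ+y$ with $y\in F_R$ gives
  $\mathrm dx=(D_R\cdot Q)\,\mathrm du\,\mathrm dy$. The integral of
  $e^{K_X\cdot x}$ over $\RR_{\ge0}Q+F_R$ is therefore
  $(D_R\cdot Q)(\rho-2)!\,\alpha_R$, and we obtain
  \begin{equation}\label{eq:pyramid}
    \alpha(X)=\frac1{\rho-1}\sum_R(D_R\cdot Q)\,\alpha_R.
  \end{equation}
  Now take $Q=(-K_X)^{n-1}/(-K_X)^n$. The rays spanned by crepant divisors have
  $D_R\cdot Q=0$. For the other rays, $\alpha_R=\alpha(X_R)$ by
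  Theorem~\ref{thm:cone}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:blowup}]
  Formula \eqref{eq:pyramid} only requires that the effective cone is rational
  polyhedral and that $-K$ is big. Write $X_j:=X_{p,q,j}$ for $-1\le j\le s$.
  Let $H_1,\dots,H_{p-1}$ be the hyperplane classes of the factors and
  $E_1,\dots,E_{q+j}$ the exceptional divisors, so that
  \[-K_{X_j}=q\sum_iH_i-(pq-p-q)\sum_lE_l.\]

  The variety $X_{-1}$ is toric. Its effective cone is generated by the basis
  consisting of the classes $E_1,\dots,E_{q-1}$ and $H_i-E_1-\dots-E_{q-1}$. Their
  coefficients in $-K$ are $p$ and $q$, respectively. Hence
  \[\alpha(X_{-1})=\frac1{(p+q-3)!\cdot p^{q-1}q^{p-1}}.\]

  For $j\ge0$, let $W_j$ be Mukai's Weyl group, with simple roots $E_l-E_{l+1}$,
  $H_1-E_1-\dots-E_q$ and $H_{i+1}-H_i$. It acts on $\Cl(X_j)$, and its
  invariants are spanned over $\QQ$ by $K$. It has type $T_{p,q,j}$ for $j\ge1$
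  \cite[Lemma~2.1]{CT} and type $\mathbf A_{p-1}\times\mathbf A_{q-1}$ for $j=0$.
  The cone $\Ceff(X_j)$ is generated by the orbit $W_j\cdot E_{q+j}$. For
  $j\ge1$, this is \cite[Theorem~2.7]{CT}. For $j=0$, the orbit consists of the
  $pq$ boundary divisors of the toric variety $X_0$. Let $N_j$ be the size of
  the orbit. Then $N_0=pq=d_0$. For $j\ge1$, the class $E_{q+j}$ is orthogonal to
  all simple roots except $E_{q+j-1}-E_{q+j}$, so $N_j=\#W_j/\#W_{j-1}$.

  The linear form $\gamma$ with $H_i\cdot\gamma=q$ and $E_l\cdot\gamma=1$ vanishes
  on the roots, so it is $W_j$-invariant. We have $-K\cdot\gamma=d_j>0$. The sum
  of the orbit is thus a positive multiple of $-K$, and $-K$ is big. Every facet
  of $\Cdual(X_j)$ is $W_j$-conjugate to
  $\Cdual(X_j)\cap E_{q+j}^\perp=\Cdual(X_{j-1})$. With $Q=\gamma/d_j$, formula
  \eqref{eq:pyramid} becomes
  \[\alpha(X_j)=\frac{N_j\cdot\alpha(X_{j-1})}{(p+q+j-2)\cdot d_j}.\]
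  We multiply these identities for $0\le j\le s$ and use $\#W_0=p!\,q!$.
\end{proof}

\begin{remark}
  Generic fibres are needed even for surfaces. A smooth cubic surface $S$ with
  $\rho(S)=2$ that contains a rational line has two extremal rays, of degrees $1$
  and $2$. The varieties $S_R$ are a quartic Del Pezzo surface of Picard rank $1$
  and a conic without points over $k(\PP^1)$. Both have $\alpha=1$, so
  $\alpha(S)=(1+2)/3=1$, in agreement with \cite{DEJ}.
\end{remark}

\section{Crepant divisors}\label{sec:crepant}

Let $X$ be a weak Fano variety. By (M2), it has finitely many walls $(E,\ell)$.
The curves in the ray of $\ell$ cover $E$ on a suitable model, so
\begin{equation}\label{eq:positive}
  F\cdot\ell\ge0\quad\text{for every prime divisor $F\ne E$.}
\end{equation}
In particular, the ray of $\ell$ determines the wall, and $\ell$ is non-negative
on movable divisors. Taking $E'=E$ in \eqref{eq:reflective}, we see that the
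divisor of a reflective wall belongs to no other wall.

The reflection in a wall fixes $K_X$. On the dual space, it acts by
$x\mapsto x+(E\cdot x)\ell$.

\begin{lemma}\label{lem:wall_exists}
  If $F\ne0$ is an effective $\QQ$-divisor with crepant components, there is a
  wall $(E,\ell)$ such that $F\cdot\ell<0$ and $E$ is a component of $F$.
\end{lemma}

\begin{proof}
  By the negativity lemma, $F$ is not nef over $\bar X$ on any model. So an
  $F$-MMP over $\bar X$ contains a divisorial contraction. The first one gives a
  wall with $F\cdot\ell<0$, and we apply \eqref{eq:positive}.
\end{proof}

\begin{lemma}\label{lem:finite}
  The reflective walls $(E_i,\ell_i)$ are the simple roots and coroots of a
  finite reduced root system with Weyl group $W(X)$. The cone $\Cdual(X)$ is
  contained in the fundamental chamber
  $\{x\mid E_i\cdot x\ge0\text{ for all }i\}$.
\end{lemma}

\begin{proof}
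  Let $f$ be a contraction with wall $(E,\ell)$ and $\dim f(E)=n-2$. Over the
  generic point of $f(E)$, it is the minimal resolution of a Du Val singularity.
  Since $E$ is irreducible, the Galois group of the residue field permutes the
  geometric components of the fibre transitively. So the type is $\mathbf A_1$ or
  $\mathbf A_2$. In both cases, the sum of the components has intersection number
  $-2$ with $E$, so its class is $\ell$. It lies in the smooth locus, and hence
  $\ell$ is integral on $\Cl(X)$.

  Together with \eqref{eq:reflective} and \eqref{eq:positive}, this shows that
  $(-E_j\cdot\ell_i)_{i,j}$ is a generalized Cartan matrix. Suppose that an
  indecomposable block, with index set $I$, is not of finite type. By
  \cite[Theorem~4.3]{Kac}, there is $F=\sum_{j\in I}u_jE_j$ with rational $u_j>0$
  and $F\cdot\ell_i\ge0$ for all $i\in I$. This contradicts
  Lemma~\ref{lem:wall_exists}, because $(E_i,\ell_i)$ is the only wall of $E_i$.

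  So we have a Cartan matrix. It is invertible, and therefore $\Cl(X)_\RR$ is the
  direct sum of the span of the $E_i$ and of $\bigcap_i\ell_i^\perp$. The group
  $W(X)$ acts on the first summand as the Weyl group and trivially on the
  second. The last claim holds because the $E_i$ are effective.
\end{proof}

\begin{remark}\label{rem:codim2}
  Let $E$ be a crepant divisor whose image in $\bar X$ has codimension $2$. For
  any wall $(E,\ell)$, the class $\ell$ is a positive multiple of the general
  fibre of $E$ over $\bar X$, i.e., of $D\mapsto D\cdot E\cdot(-K_X)^{n-2}$. If
  $(E',\ell')$ is another wall with $E'\cdot\ell\ne0$, then $E'$ has the same
  image, and the symmetry of this expression gives $E\cdot\ell'>0$. Hence $E$ has
  exactly one wall, and it is reflective. For split surfaces, $W(X)$ is
  therefore the group in \eqref{eq:djt}.
\end{remark}

\begin{remark}
  Condition \eqref{eq:reflective} cannot be omitted. Let $X$ be the bundle
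  $\PP(\OO\oplus\omega)$ over the Hirzebruch surface $F_2$. It has two walls
  $(E,\ell)$ and $(E',\ell')$, where $E$ is the preimage of the $(-2)$-curve and
  $E'$ is the negative section. Both are conic. Since $E\cdot\ell'=1$ and
  $E'\cdot\ell=0$, the two reflections generate an infinite group. Only the first
  wall is reflective.
\end{remark}

\section{Families of polarized varieties}\label{sec:families}

Until the proof of Theorem~\ref{thm:family}, let $T$ be the spectrum of the
local ring of a normal complex variety at a point of codimension $1$. Its residue
field need not be algebraically closed. For a flat projective $T$-scheme $\cX$, we
write $X_0$ and $X_\eta$ for the special and the generic fibre. We use two facts
from \cite[Propositions~3.1 and 3.5]{dFH}, the first of which is due to Koll\'ar
and Mori.
\begin{enumerate}
\item[(F1)] If $X_0$ is $\QQ$-factorial, Cohen--Macaulay and smooth in
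  codimension $2$, then $\cX$ is normal and $\QQ$-factorial.
\item[(F2)] If $X_0$ is moreover terminal, then $\cX$ is terminal and $(\cX,X_0)$
  is plt.
\end{enumerate}

Restriction of divisors defines the \emph{specialization map}
$\Cl(X_\eta)=\Cl(\cX)\to\Cl(X_0)$. It preserves the canonical class and
effectivity. We call $\cX$ a \emph{degeneration} if $X_0$ is a $\QQ$-factorial
terminal variety with $H^1(X_0,\OO)=0$ and the specialization map is surjective
over $\QQ$. It is then bijective over $\QQ$: as $H^1(X_0,\OO)=0$, a line bundle
that is trivial on $X_0$ is trivial.

The next lemma is a variant of \cite[Theorem~4.1]{dFH}.

\begin{lemma}\label{lem:restrict}
  Let $\cX$ be a degeneration and $M$ a $\QQ$-divisor that is nef and big over $T$.

  \textup{(a)} Let $\Phi:\cX\dashrightarrow\cX'$ be a sequence of steps of a
  $(K+M)$-MMP over $T$. Then $X_0'$ is normal and $\QQ$-factorial, $\Phi$ induces a
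  $(K+M)$-negative birational contraction $\phi:X_0\dashrightarrow X_0'$, and
  $(\Phi_*D)|_{X_0'}=\phi_*(D|_{X_0})$ for all $D\in\Cl(\cX)$.

  \textup{(b)} $K+M$ is pseudoeffective on $X_0$ if and only if it is
  pseudoeffective on $X_\eta$.
\end{lemma}

\begin{proof}
  (a) Choose $\Delta\sim_\QQ M$ with $(\cX,X_0+\Delta)$ plt. Since $X_0\sim0$, it is
  not contracted, and $\Phi$ is also an MMP for this pair. So $X_0'$ is normal
  \cite[Proposition~5.51]{KM}.

  On a common resolution of $\cX$ and $\cX'$, we write
  \[\mu^*(K_\cX+M)=\nu^*\Phi_*(K_\cX+M)+G,\qquad \nu^*\Phi_*M=\mu^*M+N,\]
  with $G,N\ge0$ as in Lemma~\ref{lem:model}. Let $U$ be the common open subset of
  $\cX$ and $\cX'$ on which all steps are isomorphisms. By \cite[Lemma~3.38]{KM},
  the support of $G$ is the complement of the preimage of $U$. We may assume that
  the strict transform $V$ of $X_0$ is smooth. Restriction to $V$ and adjunction
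  give
  \[K_V-\nu^*K_{X_0'}=(K_V-\mu^*K_{X_0})+G|_V+N|_V.\]
  The left side is exceptional over $X_0'$, and the three terms on the right are
  effective. So $G|_V$ is exceptional over $X_0'$, which means that $U$ contains
  all codimension $1$ points of $X_0'$.

  Hence $\phi$ is a birational contraction, and push-forward commutes with
  restriction. Consequently, $\Cl(\cX')_\QQ\to\Cl(X_0')_\QQ$ is surjective, and
  $X_0'$ is $\QQ$-factorial. The divisors contracted by $\phi$ do not meet $U$, so
  they occur in $G|_V$.

  (b) Pseudoeffectivity is preserved by specialization. If $K+M$ is not
  pseudoeffective on $X_\eta$, an MMP leads to a Mori fibre space $\cX'$. Then
  $X_0'$ is covered by curves on which $\phi_*((K+M)|_{X_0})$ is negative, so $K+M$
  is not pseudoeffective on $X_0$.
\end{proof}

The main step towards Theorem~\ref{thm:family} is the following result.

\begin{proposition}\label{prop:local}
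  Let $\cX$ be a degeneration whose fibres are weak Fano varieties. Identifying
  $\Cl(X_\eta)_\RR$ with $\Cl(X_0)_\RR$, we have $W(X_\eta)\subset W(X_0)$ and
  \[W(X_\eta)\cdot\Cdual(X_\eta)=W(X_0)\cdot\Cdual(X_0).\]
  If $\Cl(\cX)\to\Cl(X_0)$ is surjective, then
  $\#W(X_\eta)\cdot\alpha(X_\eta)=\#W(X_0)\cdot\alpha(X_0)$.
\end{proposition}

In the next three lemmas, $\cX$ is as in the proposition. Let $\bar\cX$ be its
anticanonical model over $T$. A \emph{model} of $\cX$ is a small $\QQ$-factorial
modification over $\bar\cX$. By (M2), there are finitely many models, and they are
connected by flops. We abbreviate $\Lambda_0=\Ceff(X_0)$,
$\Lambda_\eta=\Ceff(X_\eta)$, $W_0=W(X_0)$ and $W_\eta=W(X_\eta)$.

\begin{lemma}\label{lem:fibres}
  Every model $\cX'$ of $\cX$ is a degeneration, and its fibres are models of $X_0$
  and $X_\eta$.
\end{lemma}

\begin{proof}
  The claim on the generic fibre is clear. Let $\cX\dashrightarrow\cZ$ be any
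  birational contraction over $\bar\cX$. Its special fibre $Z_0$ is the strict
  transform of $X_0$. The pair $(\cZ,Z_0)$ is crepant to $(\cX,X_0)$, so it is plt
  and $Z_0$ is normal. Applying this to $\bar\cX$ and $\cX'$, we see that the special
  fibre of $\bar\cX$ is $\bar X_0$, and that $X_0'\to\bar X_0$ is birational and
  crepant. In particular, $X_0'$ is canonical and $H^1(X_0',\OO)=0$.

  It follows that $\Cl(\cX')_\QQ=\operatorname{Pic}(\cX')_\QQ$ injects into
  $\operatorname{Pic}(X_0')_\QQ$. So the Picard number of $X_0'$ is at least
  $\rho(X_0)$. A $\QQ$-factorial terminalization of $X_0'$ is a model of $X_0$ and
  has Picard number $\rho(X_0)$. It therefore contracts no curves, and it equals
  $X_0'$.
\end{proof}

We identify $\Cl(X_\eta)_\RR$ with $\Cl(X_0)_\RR$ by the specialization map of $\cX$.
The specialization map of another model $\cX'$ then becomes an automorphism
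$w(\cX')$ of this space. Let $\Omega$ be the finite set of these automorphisms. We
have $1\in\Omega$ and
\begin{equation}\label{eq:specialize}
  w\Lambda_\eta\subset\Lambda_0\quad\text{for all }w\in\Omega.
\end{equation}
From now on, we identify a wall $(E,\ell)$ with the pairs of classes $(mE,\ell/m)$
for $m>0$. This affects neither the reflection nor \eqref{eq:reflective}.

\begin{lemma}\label{lem:crossing}
  \textup{(a)} For every $w\in\Omega$ and every model $X'$ of $X_0$, there is a model
  $\cX'$ with $X_0'=X'$ and $w(\cX')=w$.

  \textup{(b)} Let $w\in\Omega$. Every wall $(E,\ell)$ of $X_0$, with reflection $s$,
  has one of two types for $w$:
  \begin{enumerate}
  \item[(I)] $w^{-1}E\in\Lambda_\eta$, and $w^{-1}(E,\ell)$ is a wall of $X_\eta$, which
    is conic if $(E,\ell)$ is;
  \item[(II)] $w^{-1}E\notin\Lambda_\eta$, the wall is conic, $sw\in\Omega$, and
    $w^{-1}\ell$ is negative on some movable divisor of $X_\eta$.
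  \end{enumerate}

  \textup{(c)} Every wall of $X_\eta$ arises as in \textup{(I)} for some $w$. Every
  conic wall arises from a conic wall.

  \textup{(d)} Every element of $\Omega$ is a product of reflections in walls that have
  type \textup{(II)} for some $w\in\Omega$.
\end{lemma}

\begin{proof}
  Let $\cX'$ be a model with $w(\cX')=w$. Ampleness can be tested on the special fibre,
  so $w$ identifies the nef cone of $\cX'$ over $\bar\cX$ with that of $X_0'$ over
  $\bar X_0$. Hence the extremal contractions $f:\cX'\to\cZ$ over $\bar\cX$ correspond,
  by restriction, to the extremal contractions $f_0:X_0'\to Z_0$ over $\bar X_0$. Here
  $Z_0$ is normal by the proof of Lemma~\ref{lem:fibres}.

  Suppose that $f$ is divisorial, with exceptional divisor $\mathcal D$. Both
  $\mathcal D$ and $f(\mathcal D)$ are flat over $T$. So $f_0$ contracts
  $\mathcal D|_{X_0'}$, which is then a positive multiple of the exceptional divisor $E$
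  of $f_0$. The walls of $f_\eta$ and $f_0$ correspond under $w$, and the images of
  $\mathcal D_\eta$ and $E$ have the same dimension.

  Suppose that $f$ is small. Let $f^+:\cX^+\to\cZ$ be its flop, and write
  $w(\cX^+)=hw$. By Lemma~\ref{lem:fibres}, $X_0'$ and $X_0^+$ have the same exceptional
  divisors over $Z_0$. Near each codimension $1$ point of $Z_0$, both $f$ and $f^+$ are
  finite, hence isomorphisms. So $hD-D$ is a combination of $f_0$-exceptional divisors
  for every class $D$.

  If $f_0$ is small as well, then $h=1$, and $X_0^+$ is the flop of $f_0$. As the models
  of $X_0$ are connected by flops, this proves (a).

  Now let $f$ be small and $f_0$ divisorial, with wall $(E,\ell)$. The variety $Z_0$ is
  $\QQ$-factorial and canonical, hence Cohen--Macaulay, and it is terminal outside
  $f_0(E)$. Since $\cZ$ is not $\QQ$-factorial, (F1) forces $\dim f_0(E)=n-2$. The divisor
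  $-E$ is ample over $Z_0$ on both $X_0'$ and $X_0^+$, so $X_0^+=X_0'$.

  The map $h$ fixes the hyperplane $\ell^\perp$ of classes pulled back from $\cZ$, and
  $hE=\lambda E$ for some $\lambda$. The class $w^{-1}E$ is $f$-antiample, hence
  $f^+$-ample, so $\lambda<0$. Let $H$ be the pull-back of an ample divisor on $\cZ$. The
  number $(w^{-1}E)^2\cdot H^{n-2}$ is the same on $X_\eta'$ and $X_\eta^+$, because these
  are isomorphic over the complement of a subset of codimension at least $3$ in $Z_\eta$.
  Specializing in both models gives
  \[E^2\cdot H^{n-2}=\lambda^2E^2\cdot H^{n-2}.\]
  This number is non-zero, as $\dim f_0(E)=n-2$. Hence $\lambda=-1$ and $h=s$.

  In particular, $sw\in\Omega$. It maps $w^{-1}E$ to $-E$, so
  $w^{-1}E\notin\Lambda_\eta$ by \eqref{eq:specialize}. An ample divisor on $\cX^+$ is
  movable on $X_\eta$ and negative on $w^{-1}\ell$. By (a), this discussion applies to
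  every $w\in\Omega$ and every contraction defining a wall of $X_0$, which proves (b).
  Since the models of $\cX$ are connected by flops, it also proves (d).

  For (c), consider an extremal divisorial contraction over $\bar X_\eta$ of a model $Y$
  of $X_\eta$. If $A$ is ample on $Y$, an $A$-MMP on $\cX$ over $\bar\cX$ consists of
  flops and ends with a model whose generic fibre is $Y$. So the relative nef cone of $Y$
  is the union of the relative nef cones of the finitely many models of $\cX$ with generic
  fibre $Y$. One of these cones has a facet inside the facet of the given contraction.
  The corresponding $f$ extends the given contraction, and we are in the divisorial case
  above.
\end{proof}

\begin{lemma}\label{lem:groups}
  Walls of type \textup{(II)} are reflective. Furthermore, $W_\eta\subset W_0$ and
  $W_0=\Omega\cdot W_\eta$.
\end{lemma}

\begin{proof}
  Throughout, $s$ and $s'$ denote the reflections in walls $(E,\ell)$ and $(E',\ell')$ of
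  $X_0$.

  \emph{Step 1: Walls of type \textup{(II)} are reflective.} Let
  \[\Omega_E:=\{w\in\Omega\mid w^{-1}E\notin\Lambda_\eta\},\]
  and assume that this set is not empty. By \eqref{eq:specialize}, $-w^{-1}E$ never lies
  in $\Lambda_\eta$. So $s\Omega_E=\Omega_E$. Let $(E',\ell')$ be another wall with
  $E\cdot\ell'\le0$. By \eqref{eq:positive}, either $E'=E$ or $E\cdot\ell'=0$. In both
  cases, $s'E=\pm E$.

  Suppose that $(E',\ell')$ has type (II) for all $w\in\Omega_E$, which is automatic if
  $E'=E$. Then $s'\Omega_E=\Omega_E$, so $s$ and $s'$ generate a finite group. For an
  invariant inner product, they are the orthogonal reflections in $E$ and $E'$. If $E'=E$,
  this gives $\ell'=\ell$, which is excluded. Otherwise, $E\cdot\ell'=0$ means that $E$ and
  $E'$ are orthogonal, so $E'\cdot\ell=0$.

  Suppose instead that $(E',\ell')$ has type (I) for some $w\in\Omega_E$. Then $E'\ne E$
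  and $s\ell'=\ell'$. The class $(sw)^{-1}\ell'=w^{-1}\ell'$ is non-negative on the movable
  divisors of $X_\eta$, so $(E',\ell')$ has type (I) for $sw$ as well. A wall of $X_\eta$ is
  determined by its ray, so $sE'=E'$. Hence $E'\cdot\ell=0$ again.

  By Lemma~\ref{lem:crossing}(d), we conclude that $\Omega\subset W_0$.

  \emph{Step 2: If $(E,\ell)$ is reflective and has type \textup{(I)} for $w$, then
  $w^{-1}(E,\ell)$ is reflective.} This wall is conic. Any other wall of $X_\eta$ has the
  form $v^{-1}(E',\ell')$ with $v\in\Omega$. By Step 1,
  \[(\beta,\beta^\vee):=vw^{-1}(E,\ell)\]
  is a root with its coroot in the root system of $X_0$. By \eqref{eq:specialize}, we have
  $\beta\in\Lambda_0$, so $\beta$ is a positive root. Assuming $\beta\cdot\ell'\le0$, we must
  show that $E'\cdot\beta^\vee=0$.

  Let $(E',\ell')$ be reflective. If $\beta\cdot\ell'=0$, the claim is a general property of
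  root systems. If $\beta\cdot\ell'<0$, the two walls of $X_\eta$ have the same divisor by
  \eqref{eq:positive}. Then $\beta$ is a positive multiple of the root $E'$, so
  $(\beta,\beta^\vee)=(E',\ell')$. Thus the two walls coincide, which is excluded.

  Let $(E',\ell')$ not be reflective. Then $E'$ is different from all simple roots $E_i$, so
  $E_i\cdot\ell'\ge0$. Hence $E_i\cdot\ell'=0$ for each $E_i$ occurring in $\beta$, and
  \eqref{eq:reflective} gives $E'\cdot\ell_i=0$ for these $i$. The coroot $\beta^\vee$ is a
  combination of these $\ell_i$, so $E'\cdot\beta^\vee=0$.

  \emph{Step 3: $W_\eta\subset W_0$.} Write a reflective wall of $X_\eta$ as
  $w^{-1}(E,\ell)$, where $(E,\ell)$ is conic and has type (I) for $w$. It is enough to show
  that $(E,\ell)$ is reflective. Let $(E',\ell')$ be another wall of $X_0$ with
  $E\cdot\ell'\le0$. If it has type (I) for $w$, then \eqref{eq:reflective} on $X_\eta$ gives
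  $E'\cdot\ell=0$.

  If it has type (II), then $E'\ne E$, so $s'E=E$. Therefore, $(E,\ell)$ has type (I) for
  $s'w\in\Omega$, and $(w^{-1}E,w^{-1}s'\ell)$ is a wall of $X_\eta$. It has the same divisor
  as the reflective wall $w^{-1}(E,\ell)$, so it equals this wall. Thus $s'\ell=\ell$, i.e.,
  $E'\cdot\ell=0$.

  \emph{Step 4: $W_0=\Omega W_\eta$.} Let $w\in\Omega$, and let $s$ be the reflection in a
  reflective wall of $X_0$. For type (II), we have $sw\in\Omega$. For type (I), Step 2 gives
  $sw=w(w^{-1}sw)\in wW_\eta$. So the non-empty subset $\Omega W_\eta$ of $W_0$ is stable under
  left multiplication by the generators of $W_0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:local}]
  Let $E_i$ be the simple roots of $X_0$. We claim that
  \begin{equation}\label{eq:cones}
    \Lambda_0=w\Lambda_\eta+\sum_i\RR_{\ge0}E_i\quad\text{for all }w\in\Omega.
  \end{equation}
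  By \eqref{eq:specialize}, it is enough to show that every prime divisor $F$ on $X_0$ lies in
  the right side. If $F$ is crepant, it has a wall by Lemma~\ref{lem:wall_exists}. For type (I),
  we have $F\in w\Lambda_\eta$. For type (II), $F$ is one of the $E_i$ by
  Lemma~\ref{lem:groups}.

  If $F$ is not crepant, Lemmas~\ref{lem:nef} and \ref{lem:crossing}(a) give a model $\cX'$ with
  $w(\cX')=w$ such that $M=-K+\epsilon w^{-1}F$ is nef and big on $X_0'$, and hence over $T$. The
  restriction of $K+M$ to $X_0'$ is $\epsilon F$. By Lemma~\ref{lem:restrict}(b), we have
  $w^{-1}F\in\Lambda_\eta$. This proves \eqref{eq:cones}.

  Let $\cC_0$ and $\cC_\eta$ be the fundamental chambers of $W_0$ and $W_\eta$. Dualizing
  \eqref{eq:cones} gives
  \[w^{-1}\Lambda_0^\vee=\Lambda_\eta^\vee\cap w^{-1}\cC_0\quad\text{for all }w\in\Omega.\]
  Since $W_0=W_\eta\Omega^{-1}$, it follows that
  $W_0\Lambda_0^\vee\subset W_\eta\Lambda_\eta^\vee$.

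  For the converse, note that $\cC_\eta$ is a union of chambers of $W_0$, because $W_\eta$ is a
  reflection subgroup of $W_0$. For $w\in\Omega$, both $w^{-1}\cC_0$ and $\cC_\eta$ contain the
  full-dimensional cone $w^{-1}\Lambda_0^\vee$, so $w^{-1}\cC_0\subset\cC_\eta$. Given
  $x\in\Lambda_\eta^\vee$, choose $u\in W_\eta$ and $w\in\Omega$ with $wux\in\cC_0$. Then $x$ and
  $ux$ both lie in $\cC_\eta$, so they are equal. Hence
  $x\in\Lambda_\eta^\vee\cap w^{-1}\cC_0=w^{-1}\Lambda_0^\vee$, as required.

  On each side of $W_\eta\Lambda_\eta^\vee=W_0\Lambda_0^\vee$, the translates have disjoint
  interiors by Lemma~\ref{lem:finite}. The groups preserve $K$ and the measure. If
  $\Cl(\cX)\to\Cl(X_0)$ is surjective, the two lattices agree, and integrating $e^{K\cdot x}$ gives
  the last assertion.
\end{proof}

It remains to compare the lattices; see \cite{To} for closely related results.

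\begin{lemma}\label{lem:lattice}
  Let $T$ be the spectrum of a local ring of a smooth complex curve at a closed point, and let
  $\cX$ be flat and projective over $T$. Suppose that $X_0$ is a $\QQ$-factorial terminal variety
  with $H^1(X_0,\OO)=H^2(X_0,\OO)=0$, and that $\Cl(X_\eta)$ surjects onto the class group of the
  geometric generic fibre. Then $\Cl(\cX)\to\Cl(X_0)$ is surjective.
\end{lemma}

\begin{proof}
  The geometric generic fibre has rational singularities and $H^1(\OO)=0$. So its class group is
  unchanged by extensions of algebraically closed fields, and $\Cl(X_\eta)$ is unchanged by any
  field extension. We may therefore replace the base ring by its completion $\CC[[z]]$.

  Let $j:U\to X_0$ be the inclusion of the smooth locus, and let $P_0$ be a line bundle on $U$.
  Some power $P_0^m$ extends to a line bundle on $X_0$. Since $H^2(X_0,\OO)=0$, this extension
  lifts compatibly to the schemes $\cX\bmod z^{i+1}$. As $m$ is invertible, its $m$-th root $P_0$
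  lifts compatibly to line bundles $P_i$ on the corresponding thickenings of $U$.

  The sheaf $j_*P_0$ is Cohen--Macaulay \cite[Corollary~5.25]{KM}, and $X_0\setminus U$ has
  codimension at least $3$. So $R^1j_*P_0=0$, and the sequences
  \[0\to j_*P_0\xrightarrow{z^i}j_*P_i\to j_*P_{i-1}\to0\]
  are exact. Thus the $j_*P_i$ form a coherent formal sheaf. By Grothendieck's existence theorem,
  it comes from a coherent sheaf on $\cX$, which is invertible near $U$ and restricts to $P_0$. Its
  double dual gives the required class.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:family}]
  If $L_\tau$ is ample, then $W(X_\tau,L_\tau)$ is trivial by Lemma~\ref{lem:model}.

  Any two points of the base are joined by a chain of curves, so we may assume that the base is a
  smooth connected curve. Then $K_\cX$ is $\QQ$-Cartier by (F1), so the statement on weak Fano
  varieties is the case where $L$ is a multiple of $-K_\cX$. The class group of the geometric
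  generic fibre is finitely generated. After a finite base change, we may assume that $\Cl(X_\eta)$
  surjects onto it.

  It is enough to compare each closed fibre $X_0$ with the generic fibre, so we let $T$ be the
  localization of the curve at $0$. By Lemma~\ref{lem:lattice}, $\cX$ is a degeneration and
  $\Cl(\cX)\to\Cl(X_0)$ is surjective. Applying Lemma~\ref{lem:restrict}(b) to the positive rational
  multiples of $L$ gives $a(X_0,L_0)=a(X_\eta,L_\eta)=:a$.

  We carry out the construction of Lemma~\ref{lem:model_exists} over $T$. It yields $t>a$, a
  sequence $\cX\dashrightarrow\cX'$ of steps of a $(K+tL)$-MMP, and a fibration $\cX'\to\cZ$ with
  $\cZ$ normal. By Lemma~\ref{lem:restrict}(a), these data restrict on both fibres to data as in
  Lemma~\ref{lem:model_exists}. Hence the generic fibres $Y_0$ of $X_0'\to Z_0$ and $Y_\eta$ of
  $X_\eta'\to Z_\eta$ are the Fano models of $(X_0,L_0)$ and $(X_\eta,L_\eta)$.

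  The divisor $Z_0$ is irreducible. Let $T'$ be the spectrum of the local ring of $\cZ$ at its
  generic point. A uniformizer of $T$ vanishes to order $1$ along $X_0'$, so it is a uniformizer of
  $T'$. Thus $\mathcal Y:=\cX'\times_\cZ T'$ is flat and projective over $T'$, with fibres $Y_0$ and
  $Y_\eta$. By Lemma~\ref{lem:restrict}(a), the composition $\Cl(\cX')\to\Cl(X_0')\to\Cl(Y_0)$ is
  surjective, and it factors through $\Cl(\mathcal Y)$. So $\mathcal Y$ is a degeneration over $T'$,
  we have $\rho(Y_0)=\rho(Y_\eta)$, and Proposition~\ref{prop:local} gives
  \[\#W(Y_0)\cdot\alpha(Y_0)=\#W(Y_\eta)\cdot\alpha(Y_\eta).\]
  Theorem~\ref{thm:cone}(a) now completes the proof.
\end{proof}

\begin{remark}\label{rem:example}
  Divisors over isolated singularities of $\bar X$ can contribute to $W(X)$. Let $g_3,g_6$ be general
  ternary forms of degrees $3$ and $6$. Let $X_\tau$ be the blow-up of $\PP(1,1,1,3)$ in its vertex
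  and in the curve
  \[\tau y+g_3=y^2-g_6=0,\]
  where $y$ is the coordinate of weight $3$. Let $E_1$ and $F$ be the two exceptional divisors. For
  $\tau$ near $0$, this is a smooth weak Fano threefold. Its anticanonical model
  \[\{y^2-g_6=z(\tau y+g_3)\}\subset\PP(1,1,1,3,3)\]
  has only isolated singularities.

  For $\tau\ne0$, the crepant divisors are two disjoint planes, and $W(X_\tau)$ is trivial. For
  $\tau=0$, they are the plane $E_1$ and a ruled surface $E_2$ over the cubic $g_3=0$. The contraction
  of the ruling gives a conic wall. It is reflective because $E_2$ is positive on the lines of $E_1$.
  So $\#W(X_0)=2$. The cone $\Ceff(X_0)$ is generated by $E_1,E_2,F$. These span a sublattice of index
  $3$, and $-K=2E_1+2E_2+F$. Hence $\alpha(X_0)=1/24$, and $\alpha(X_\tau)=1/12$ for $\tau\ne0$.
\end{remark}

\begin{remark}\label{rem:nonsplit}
  Let $X$ be defined over a number field, with $X_\CC$ weak Fano. Put $W=W(X_\CC)$, and let $G$ be the
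  image of the Galois group in the automorphisms of $\Cl(X_\CC)$. By Proposition~\ref{prop:local}, the
  cone $\Gamma=W\cdot\Cdual(X_\CC)$ depends only on the deformation class of $X_\CC$.

  The group $G$ permutes the reflective walls. If $x=wy\in\Gamma^G$ with $y\in\Cdual(X_\CC)$, then $y$
  and the shortest such $w$ are unique, so both are fixed by $G$. By averaging,
  $\Cdual(X)=\Cdual(X_\CC)^G$, and this cone meets the interior of the fundamental chamber. It is
  therefore a fundamental domain for $W^G$ on $\Gamma^G$. With the measure defined by $\Cl(X)$, we obtain
  \[\alpha(X)=\frac1{\#W^G}\cdot\vol\{x\in\Gamma^G\mid-K_X\cdot x=1\}.\]
  This extends the non-split formula of \cite{DJT} to all dimensions.
\end{remark}

\begin{remark}
  Nefness cannot be dropped in Theorem~\ref{thm:family}, whichever group is used. The Hirzebruch surface
  $F_3$ has big anticanonical class and deforms to the Del Pezzo surface $F_1$, but
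  $\alpha(F_1)/\alpha(F_3)=5/3$ is not an integer.
\end{remark}

\end{document}
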